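\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\mysec}[1]{\refstepcounter{section}%
\section*{\centering\normalsize\normalfont\scshape\thesection. #1}}
\newcommand{\aside}[1]{\par\medskip\noindent\emph{#1.}}

\begin{document}
\begin{center}
{\Large\bf Short proofs of the quantitative $\ell^1$--theorem and of the
Josefson--Nissenzweig theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
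\begin{quotation}
\small\noindent
{\sc Abstract.}
Behrends' quantitative form of Rosenthal's $\ell^1$--theorem is obtained
from a single diagonal argument, without Ramsey theory. One proof covers real
and complex spaces and gives the best constant for both.

The Josefson--Nissenzweig theorem is obtained by repeatedly taking midpoints
of functionals. Neither Rosenthal's theorem nor a copy of $\ell^1$ is needed
for this.
\end{quotation}

\mysec{Introduction}

This paper is concerned with two classical results on Banach spaces over
$\K=\R$ or $\C$:
\begin{quote}
{\bf Rosenthal's $\ell^1$--theorem} (\cite{Ros}, \cite{Dor}): A bounded
sequence in a Banach space has a subsequence which is weakly Cauchy or
equivalent to the unit vector basis of $\ell^1$.

{\bf The Josefson--Nissenzweig theorem} (\cite{Jos}, \cite{Nis}): The dual
$X'$ of an infinite--dimensional Banach space $X$ contains a weak*--null
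sequence of functionals of norm one.
\end{quote}

Behrends \cite{Beh} gave elementary proofs of both and made the first one
quantitative. Suppose that every subsequence of a bounded sequence $(x_n)$ has
a finite linear combination of norm at most $\eps$ whose coefficients have
$\ell^1$--norm one. Then, along a suitable subsequence, the accumulation points
of $(x'(x_n))$ form a set of diameter at most $\kappa\eps$ whenever
$\|x'\|\le1$. He obtained $\kappa=2$ for real and $\kappa=8/\sqrt2$ for complex
spaces; the latter was lowered to $\pi$ in \cite[Theorem 3.1]{Kru}, where a
similar result is credited to Gasparis. We prove all of these statements. The
results are known, and what we offer is a simpler way to reach them.

Most proofs of the $\ell^1$--theorem follow Farahat \cite{Far} in using a
Ramsey theorem for infinite sets; see \cite{Die}, \cite{Gas}, and \cite{Beh},
where the required case is proved from scratch. Rosenthal's own argument is
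free of Ramsey theory and is the closest to ours. He fixes two levels of
oscillation by a diagonal argument and then constructs a Boolean independent
subsequence term by term. Every step calls for a new subsequence, supplied by a
splitting lemma for several sets at once, whose proof is a further infinite
selection. We keep his notion of independence and Dor's use of small discs
\cite{Dor}. Our observation is that \emph{one} diagonal selection, made in
advance, replaces all the others: after it, all but finitely many indices will
do at each step. The selection does not depend on $\eps$, and it requires no
compactness.

The proofs of the Josefson--Nissenzweig theorem in \cite{Die} and \cite{Beh}
go back to Hagler and Johnson \cite{HJ}. They use Rosenthal's theorem to get an
$\ell^1$--sequence in $X'$, stabilize a modulus over all of its block
sequences, and use this stability to convert estimates for averages into
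estimates for each of their terms. The outcome is a Rademacher--like system in
$X$, from which the weak*--null sequence has still to be produced. We keep the
repeated pairing of subsequences from \cite{HJ} (see \cite{Pf} for a variant
based on oscillations) and the use of the parallelogram law from
\cite[Lemma 5.1]{Beh}. It turns out that the estimates for averages suffice, so
that the stabilization and the Rademacher system can be dropped. Working with
convex combinations removes Rosenthal's theorem as well.

The selection is carried out in {\it section 2}, and the quantitative
$\ell^1$--theorem is deduced in {\it section 3}. {\it Section 4} contains the
midpoint construction, which yields the Josefson--Nissenzweig theorem in
{\it section 5}. Sections 4 and 5 are independent of sections 2 and 3.

\mysec{An elementary selection theorem}

By a \emph{disc} we mean an open ball in $\K$ whose radius is rational and
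whose centre has rational coordinates. The letter $\D$ stands for a finite
nonempty family of discs; the case to keep in mind is that of two discs. A
function $f:\N\to\K$ \emph{visits $\D$ along} a set $M\subset\N$ if each
$D\in\D$ contains $f(n)$ for infinitely many $n\in M$. This remains true when
$M$ is enlarged or loses finitely many elements.

\begin{theo}\label{selection}
For every set $F$ of functions from $\N$ to $\K$ there is an infinite
$M\subset\N$ with the following property. Whenever some member of $F$ visits a
family $\D$ along $M$, there are $n_1<n_2<\ldots$ in $M$ such that
\begin{equation}\label{box}
\{f\in F\mid f(n_1)\in D_1,\ \ldots,\ f(n_r)\in D_r\}
\end{equation}
is nonempty for all $r$ and all $D_1,\ldots,D_r\in\D$.
\end{theo}

\begin{defi}
A \emph{box} is a set of the form (\ref{box}), with arbitrary indices and
discs; $r=0$ gives the box $F$. If $U$ is a box, we say that $N\subset\N$
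\emph{keeps} the pair $(U,\D)$ if some member of $U$ visits $\D$ along $N$.
\end{defi}

\begin{lemma}\label{stable}
There is an infinite $M\subset\N$ such that every pair kept by $M$ is kept by
all infinite subsets of $M$.
\end{lemma}

\begin{proof}
There are only countably many pairs; list them as $P_1,P_2,\ldots$ and put
$M_0=\N$. Let $M_j$ be an infinite subset of $M_{j-1}$ which does not keep
$P_j$ if there is such a subset, and let $M_j=M_{j-1}$ otherwise. Take
$M=\{m_1<m_2<\ldots\}$ with $m_j\in M_j$, so that every $M\setminus M_j$ is
finite.

If $M$ keeps $P_j$, then so does $M_j$. By the choice of $M_j$, all infinite
subsets of $M_{j-1}$ keep $P_j$. Every infinite $N\subset M$ contains one of
these, namely $N\cap M_{j-1}$.
\end{proof}

We fix this $M$.

\begin{lemma}\label{split}
Suppose that $M$ keeps $(U,\D)$. Let $D\in\D$ and
$U_n=\{f\in U\mid f(n)\in D\}$. Then $M$ keeps $(U_n,\D)$ for all but finitely
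many $n\in M$.
\end{lemma}

\begin{proof}
If the set $N\subset M$ of exceptions were infinite, then by \ref{stable} some
$f\in U$ would visit $\D$ along $N$. In particular $f\in U_n$ for some
$n\in N$. As $f$ also visits $\D$ along $M$, this $n$ is not an exception.
\end{proof}

\begin{proof}[Proof of theorem \ref{selection}]
By assumption $M$ keeps $(F,\D)$. Let $r\ge0$, and suppose that
$n_1<\ldots<n_r$ have been chosen so that $M$ keeps $(U,\D)$ for each of the
finitely many boxes $U$ in (\ref{box}) with $D_1,\ldots,D_r\in\D$. By
\ref{split}, every sufficiently large $n_{r+1}\in M$ gives the same property
for $r+1$. Since the box of a kept pair is nonempty, the theorem follows.
\end{proof}

\aside{Note} Stabilizing countably many conditions by a diagonal argument is a
standard device. Deriving independence from a set whose relatively open parts
can all be split again is also a familiar idea; compare \cite{OR} and
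\cite{BFT}. The point here is that the former produces such a set at once: it
consists of the members of $F$ which visit $\D$ along $M$.

\mysec{Rosenthal's $\ell^1$--theorem with best constants}

We use the terminology of \cite[Definition 3.1]{Beh}.

\begin{defi}
Let $\eps>0$. A bounded sequence $(x_n)$ \emph{admits
$\eps$--$\ell^1$--blocks} if for all $n_1<n_2<\ldots$ one can find $r$ and
$a_1,\ldots,a_r\in\K$ with $\sum|a_\rho|=1$ and
$\|\sum a_\rho x_{n_\rho}\|\le\eps$.
\end{defi}

Put $\kappa=2$ if $\K=\R$ and $\kappa=\pi$ if $\K=\C$. The next result contains
Theorems 3.2 and 3.3 of \cite{Beh}.

\begin{theo}\label{rosenthal}
Every bounded sequence $(x_n)$ in a Banach space $X$ has a subsequence
$(x_n)_{n\in M}$ with the following property. If $\eps>0$ is such that $(x_n)$
admits $\eps$--$\ell^1$--blocks, and if $\|x'\|\le1$, then any two accumulation
points $u,v$ of $(x'(x_n))_{n\in M}$ satisfy
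\[
|u-v|\le\kappa\eps .
\]
\end{theo}

\aside{Remark} If no subsequence of $(x_n)$ is equivalent to the
$\ell^1$--basis, then the hypothesis holds for every $\eps>0$. Since $M$ does
not depend on $\eps$, the sequence $(x_n)_{n\in M}$ is then weakly Cauchy. This
is Rosenthal's theorem.

\begin{proof}
Let $M$ be given by \ref{selection} for the set of all functions
$n\mapsto x'(x_n)$ with $\|x'\|\le1$. Let $\eps,x',u,v$ be as in the statement,
let $\tau>0$, and take discs $D\ni u$ and $E\ni v$ of diameter at most $\tau$.
Then \ref{selection} provides $n_1<n_2<\ldots$ for $\D=\{D,E\}$. Choose
$x=\sum_{\rho\le r}a_\rho x_{n_\rho}$ with $\sum|a_\rho|=1$ and $\|x\|\le\eps$.

There are signs $\sigma_\rho=\pm1$ with
$|\sum\sigma_\rho a_\rho|\ge2/\kappa$. For real scalars take the signs of the
$a_\rho$. For complex scalars the mean value of $\sum|\re(e^{it}a_\rho)|$ over
$t\in[0,2\pi]$ is $2/\pi$; take the signs of the $\re(e^{it}a_\rho)$ at a point
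$t$ where this sum is at least $2/\pi$.

By the choice of the $n_\rho$ there are $y',z'$ in the unit ball of $X'$ such
that $(y'(x_{n_\rho}),z'(x_{n_\rho}))$ lies in $D\times E$ if $\sigma_\rho=1$
and in $E\times D$ if $\sigma_\rho=-1$. Thus $(y'-z')(x_{n_\rho})$ differs from
$\sigma_\rho(u-v)$ by at most $2\tau$, and
\[
2\eps\ \ge\ |(y'-z')(x)|\ \ge\
|u-v|\,\Bigl|\sum\sigma_\rho a_\rho\Bigr|-2\tau
\ \ge\ \frac2\kappa\,|u-v|-2\tau .
\]
It remains to let $\tau\to0$.
\end{proof}

\aside{Note} Neither constant can be lowered. This is shown by the basis of
real $\ell^1$ \cite{Beh} and by the coordinate functions in the complex space
$C(\{-1,1\}^{\N})$ \cite[section 3]{Kal}.

Using more than two discs one does get more in the complex case: the convex
hull of the accumulation points of $(x'(x_n))_{n\in M}$ has \emph{perimeter} at
most $2\pi\eps$ (a segment being counted twice). Indeed, let $A$ be a finite
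nonempty set of accumulation points, let $\D$ consist of a disc of diameter at
most $\tau$ around each of them, and choose the $n_\rho$ and $a_\rho$ as above.
Then $|\sum a_\rho u_\rho|\le\eps+\tau$ for all $u_1,\ldots,u_r\in A$, and so
\[
\sum_\rho\max_{u\in A}\re(e^{it}a_\rho u)\le\eps+\tau\qquad(0\le t\le2\pi).
\]
By Cauchy's formula the perimeter of $\conv A$ is
$\int_0^{2\pi}\max_{u\in A}\re(e^{it}u)\,dt$, and this is also the integral of
the left hand side. Now let $\tau\to0$, and approximate the compact set of all
accumulation points by finite subsets $A$.

\mysec{The Josefson--Nissenzweig theorem: a midpoint lemma}

Let $B$ be the closed unit ball of $X'$. For a sequence $g=(g_k)$ in $B$ put
\[
\omega(g):=\sup_{\|x\|\le1}\ \lim_{m\to\infty}\diam\{g_k(x)\mid k\ge m\}.
\]
The limit is the diameter of the set of accumulation points of $(g_k(x))$, and
$\omega(g)=0$ means that $g$ is weak*--convergent. Passing to the convex hull
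does not change the diameter of a set. Hence $\omega(d)\le\omega(g)$ whenever
$d_k\in\conv\{g_j\mid j\ge k\}$ for all large $k$.

\begin{lemma}\label{midpoint}
For every sequence $(f_k)$ in $B$ at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] There are $d_k\in\conv\{f_j\mid j\ge k\}$ such that $(d_k)$ is
weak*--convergent.
\item[\rm(ii)] There are $h_1,h_2,\ldots\in X'$ such that $\inf_i\|h_i\|>0$ and
$\sum_i|h_i(x)|^2\le\|x\|^2$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define sequences $g^n=(g^n_k)_k$ in $B$, beginning with $g^1=(f_k)$. Given
$g^n$, put $\omega_n=\omega(g^n)$. Choose $x_n$ with $\|x_n\|\le1$ and indices
$p_k,q_k\ge k$ (which depend on $n$) such that
\begin{equation}\label{gap}
\re\,(g^n_{p_k}-g^n_{q_k})(x_n)\ge\omega_n/2\qquad\mbox{for all }k.
\end{equation}
If $\omega_n=0$, one may take $x_n=0$. Otherwise take $x_n$ such that
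$(g^n_k(x_n))_k$ has accumulation points $u,v$ with $|u-v|>\omega_n/2$. After
multiplying $x_n$ by a scalar of modulus one we have $u-v>\omega_n/2$, and we
choose $p_k$ and $q_k$ where the values are close enough to $u$ and $v$. Now
set
\[
g^{n+1}_k:=\tfrac12(g^n_{p_k}+g^n_{q_k}).
\]
By induction, $g^m_k\in\conv\{g^n_j\mid j\ge k\}$ whenever $m\ge n$.

\medskip\noindent
{\sc Case 1:} $\inf_n\omega_n=0$. Put $d_k=g^k_k$. Then
$d_k\in\conv\{g^n_j\mid j\ge k\}$ for $k\ge n$. Thus $\omega(d)\le\omega_n$ for
every $n$, and (i) holds.

\medskip\noindent
{\sc Case 2:} $\inf_n\omega_n=4\delta>0$. We claim that for all $n$ and $k$
there are $h_1,\ldots,h_{n-1}\in X'$, depending on $n$ and $k$, with
\begin{equation}\label{bessel}
\re h_i(x_i)\ge\delta\quad(i<n),\qquad
|g^n_k(x)|^2+\sum_{i<n}|h_i(x)|^2\le\|x\|^2\quad(x\in X).
\end{equation}
For $n=1$ this says that $f_k\in B$. To pass from $n$ to $n+1$, let
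$(s_i)_{i<n}$ and $(t_i)_{i<n}$ be the functionals which belong to $g^n_{p_k}$
and $g^n_{q_k}$, and put
\[
h_i=\tfrac12(s_i+t_i)\quad(i<n),\qquad h_n=\tfrac12(g^n_{p_k}-g^n_{q_k}).
\]
Then $\re h_i(x_i)\ge\delta$ for $i<n$, and by (\ref{gap}) also for $i=n$. The
parallelogram law gives
\begin{align*}
|g^{n+1}_k(x)|^2+|h_n(x)|^2
 &=\tfrac12|g^n_{p_k}(x)|^2+\tfrac12|g^n_{q_k}(x)|^2,\\
|h_i(x)|^2&\le\tfrac12|s_i(x)|^2+\tfrac12|t_i(x)|^2\qquad(i<n),
\end{align*}
and the claim follows by addition.

Let $C_n$ be the set of all $(h_i)\in B^{\N}$ such that
$\re h_i(x_i)\ge\delta$ for $i<n$ and $\sum_{i<n}|h_i(x)|^2\le\|x\|^2$ for all
$x$. These sets decrease, and they are nonempty by (\ref{bessel}). They are
closed in the product of the weak*--topologies, in which $B^{\N}$ is compact by
the theorems of Alaoglu and Tychonoff. So they have a common point, and it
satisfies (ii).
\end{proof}

\aside{Note} This lemma is a relative of Bourgain's theorem
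\cite[Proposition 3.11]{Bou}, according to which (i) always holds if $X$ does
not contain $\ell^1$. For such $X$, Mujica \cite{Muj} found normalized
weak*--null sequences in every infinite--dimensional subspace of $X'$. Neither
result is used here.

\mysec{The Josefson--Nissenzweig theorem}

\begin{theo}[\cite{Jos}, \cite{Nis}]
If $X$ is an infinite--dimensional Banach space, then there are $x'_n\in X'$
with $\|x'_n\|=1$ and $x'_n(x)\to0$ for all $x\in X$.
\end{theo}

\begin{proof}
Fix a closed, separable, infinite--dimensional subspace $Z$ of $X'$. There are
$y_1,y_2,\ldots\in X$ such that no nonzero element of $Z$ vanishes at all of
them: take $(z_i)$ dense in the unit sphere of $Z$ and unit vectors $y_i$ with
$|z_i(y_i)|>1/2$. As $Z$ is infinite--dimensional, we can choose $f_k\in Z$
with
\[
\|f_k\|=1,\qquad f_k(y_1)=\cdots=f_k(y_k)=0 .
\]
If $(f_k)$ is weak*--null, it is the sequence we want. If not, we may pass to a
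subsequence and assume that $\re f_k(x_0)\ge1$ for some $x_0\in X$ and all $k$.
Now we apply \ref{midpoint}.

If (ii) holds, take $x'_n=h_n/\|h_n\|$. If (i) holds, let $d$ be the
weak*--limit of $(d_n)$. Then $\re d(x_0)\ge1$, while $d(y_i)=0$ for all $i$.
Therefore $d\notin Z$. Since $d_n\in Z$, it follows that
$\|d_n-d\|\ge\dist(d,Z)>0$, and we take $x'_n=(d_n-d)/\|d_n-d\|$.
\end{proof}

\aside{Note} The sharpening at the end of \cite{Beh} follows too. It concerns
the case where some $\ell^1$--sequence $(f_k)$ in $B$ has no weak*--null block
sequence in which the coefficients of each block have $\ell^1$--norm one. For
such $(f_k)$ alternative (i) of \ref{midpoint} is impossible, because
$\frac12(d_{k_{2j}}-d_{k_{2j-1}})$ would be a block sequence of this kind for
rapidly increasing $(k_j)$. So (ii) holds, and the normalized functionals
$x'_n=h_n/\|h_n\|$ satisfy $\sum|x'_n(x)|^2<\infty$ for every $x\in X$.

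\renewcommand{\refname}{\centering\normalsize\normalfont\scshape References}
\begin{thebibliography}{99}
\bibitem{Beh} Behrends, E.: New proofs of Rosenthal's $\ell^1$--theorem and
the Josefson--Nissenzweig theorem\\
Bull. Polish Acad. Sci. Math. 43, 1995, 283--295; arXiv:math/9403211.
\bibitem{Bou} Bourgain, J.: La propri\'et\'e de Radon--Nikodym\\
Publ. Math. Univ. Pierre et Marie Curie 36, 1979.
\bibitem{BFT} Bourgain, J., Fremlin, D.H. and Talagrand, M.: Pointwise compact
sets of Baire--measurable functions\\
Amer. J. Math. 100, 1978, 845--886.
\bibitem{Die} Diestel, J.: Sequences and Series in Banach Spaces\\
Springer--Verlag, New York, 1984.
\bibitem{Dor} Dor, L.E.: On sequences spanning a complex $\ell_1$ space\\
Proc. Amer. Math. Soc. 47, 1975, 515--516.
\bibitem{Far} Farahat, J.: Espaces de Banach contenant $\ell^1$, d'apr\`es
H.P. Rosenthal\\
S\'eminaire Maurey--Schwartz 1973--1974, \'Ecole Polytechnique, Paris.
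\bibitem{Gas} Gasparis, I.: A proof of Rosenthal's $\ell_1$--theorem\\
arXiv:1403.1163.
\bibitem{HJ} Hagler, J. and Johnson, W.B.: On Banach spaces whose dual balls
are not weak* sequentially compact\\
Israel J. Math. 28, 1977, 325--330.
\bibitem{Jos} Josefson, B.: Weak sequential convergence in the dual of a
Banach space does not imply norm convergence\\
Ark. Mat. 13, 1975, 79--89.
\bibitem{Kal} Kalenda, O.F.K.: Quantitative Schur property and measures of
weak non--compactness\\
arXiv:2505.12893.
\bibitem{Kru} Kruli\v{s}ov\'a, H.: $C^*$--algebras have a quantitative version
of Pe\l czy\'nski's property (V)\\
arXiv:1605.04900.
\bibitem{Muj} Mujica, J.: Banach spaces not containing $\ell_1$\\
Ark. Mat. 41, 2003, 363--374.
\bibitem{Nis} Nissenzweig, A.: $w^*$ sequential convergence\\
Israel J. Math. 22, 1975, 266--272.
\bibitem{OR} Odell, E. and Rosenthal, H.P.: A double--dual characterization of
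separable Banach spaces containing $\ell^1$\\
Israel J. Math. 20, 1975, 375--384.
\bibitem{Pf} Pfitzner, H.: Boundaries for Banach spaces determine weak
compactness\\
Invent. Math. 182, 2010, 585--604; arXiv:0807.2810.
\bibitem{Ros} Rosenthal, H.P.: A characterization of Banach spaces containing
$\ell^1$\\
Proc. Nat. Acad. Sci. USA 71, 1974, 2411--2413.
\end{thebibliography}
\end{document}
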